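# Dominant three-body loss between strongly interacting photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-body loss of Rydberg polaritons in a cavity is known to be enhanced when the detuning $\delta$ and Rabi frequency $\Omega$ of the control field satisfy $\delta=\Omega/\sqrt2$. The effect was found at second order in the ratio $r_b/L$ of blockade radius to cavity length, which left open whether three-body loss can exceed two-body loss at finite $r_b/L$. We prove that it can, by an arbitrarily large factor. We reduce the three-body problem exactly to an integral equation in one variable and bound the sum of all higher orders. Throughout the window $\Omega/\sqrt2<\delta<\Omega$, three-body loss survives as the atomic linewidth vanishes, while two-body loss disappears. The largest three-body rate occurs near the lower edge of this window and scales as $\Omega(r_b/L)^{6/5}$. We trace the enhancement to a fully blockaded three-atom state and give its line shape in closed form.

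*Introduction.*—Rydberg atoms under electromagnetically induced transparency (EIT) make individual photons interact strongly, both in free space and in cavities [1–3]. The resulting polaritons also experience large three-body forces [4–6]. A medium that absorbs triples while sparing pairs would act as a photon-number filter, and such loss has been proposed as a route to the Pfaffian state [7]. Enhanced three-body loss has been observed in free space [8]. These applications require it to be much faster than two-body loss.

The closest earlier work is that of Kalinowski *et al.* [9], who calculated the complex energy of three dark-state polaritons (DSPs) in a single-mode cavity to second order in $r_b/L$. At $\delta=\Omega/\sqrt2$, the second-order coefficient diverges as the half-width $\gamma$ of the intermediate state goes to zero. Lacking bounds on the higher orders, they left undecided whether three-body loss dominates at finite $r_b/L$.

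In this Letter, we answer this question in the same model. We first bound the higher orders at $\delta=\Omega/\sqrt2$ and find the range of $\gamma$ in which this bound establishes dominance. We then derive a decay law that holds down to $\gamma=0$ in a whole window of detunings. Finally, we determine how the fastest possible three-body decay in that window scales with $r_b/L$.

Our starting point is a decomposition of the wavefunction into pair and triple parts, in the spirit of Faddeev's method [10]. Related formulations were used for cavity polaritons in Refs. [4,9,11]. Fractional powers of the coupling are familiar from decay near the edge of a continuum [12,13]. Here the continuum is formed by the interactions themselves.

*System.*—We use the model of Ref. [9]. A uniform gas fills a one-dimensional running-wave cavity of length $L$. The single cavity mode is on EIT resonance, and its collective coupling is taken to infinity. Each atomic excitation is in the intermediate state $|p\rangle$ or the Rydberg state $|s\rangle$, with

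$$h=\Delta|p\rangle\langle p|+\Omega\,(|p\rangle\langle s|+|s\rangle\langle p|),\qquad \Delta=\delta-i\gamma .$$

The eigenvalues of $h$ are the spin-wave energies $\epsilon_\pm=(\Delta\pm\sqrt{\Delta^2+4\Omega^2})/2$. Rydberg atoms at distance $r$ along the ring interact through $V(r)=C_6/r^6$, with $C_6>0$.

We measure energy in units of $\Omega/\sqrt2$, and length in units of the blockade radius $r_b$ at $\Delta=\Omega/\sqrt2$. Thus

$$\Omega=\sqrt2,\qquad V(r)=4/r^6,\qquad \lambda\equiv r_b/L=1/L .$$

The resonance of Ref. [9] is at $\delta=1$. We consider $1\le\delta\le\delta_1$, for any fixed $\delta_1<\sqrt2$.

The Hamiltonian of $N$ excitations is

$$H_N=M_N-\sum_k\mathcal P_kh_k,\qquad M_N(\vec x)=\sum_kh_k+\sum_{i<j}V(x_i-x_j)\,n_in_j. \tag{1}$$

Here $n=|s\rangle\langle s|$, and $\mathcal P_k$ averages over $x_k$. The matrix $M_N$ describes $N$ atoms at fixed positions. The subtracted term expresses the cavity's action on the uniform mode, where $|s\rangle$ becomes the zero-energy DSP.

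Let $D_N$ be the uniform state $|s\cdots s\rangle$ of $N$ DSPs. Its survival amplitude and probability are

$$A_N(t)=\langle D_N|e^{-iH_Nt}|D_N\rangle,\qquad P_N(t)=|A_N(t)|^2 .$$

Brackets $\langle\cdot\rangle$ around a function denote its average over positions. All proofs are in the Supplemental Material.

*Two-body problem.*—Two DSPs interact through the known potential $U=V/(1-\chi V)$, where $\chi=(\Delta^2-2)/4\Delta$ [9,14]. Their energy is

$$E_2=\frac{8\pi}{3}\lambda\,(2/\Delta-\Delta)^{-5/6}+O(\lambda^2), \tag{2}$$

and $A_2(t)=e^{-iE_2t}+O(\lambda^{1/2})$ for all $t\ge0$. The rate $\Gamma_2=-\mathrm{Im}\,E_2$ is of order $\lambda\gamma$, with $\Gamma_2\simeq20\pi\lambda\gamma/3$ at $\delta=1$. Pairs therefore do not decay when $\gamma=0$.

*Three-body problem.*—Let $(i,j,k)$ be a permutation of $(1,2,3)$. Write $r_k$ for the distance between particles $i$ and $j$, and set $V_k=V(r_k)$. The interaction of particle $k$ with the other two is $W_k=(V_jn_i+V_in_j)n_k$. At energy $\omega$, we take

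$$\Psi=D_3+\sum_kf_k(x_i-x_j)\,|s\rangle_k+\phi(\vec x),$$

where $f_k$ carries the internal states of the pair $(i,j)$. The Schrödinger equation then reduces exactly to

$$(M_2-\omega)f_k=-V_k|ss\rangle+\Omega\,\mathcal P_k\langle p|_k\phi, \tag{3}$$

$$(M_3-\omega)\phi=-\sum_kW_kf_k|s\rangle_k, \tag{4}$$

together with the eigenvalue condition

$$\omega=\Sigma(\omega)\equiv-\Omega\sum_k\langle f_{k,ps}+f_{k,sp}\rangle . \tag{5}$$

Equation (4) is algebraic. Substituting its solution into Eq. (3) leaves an integral equation in one variable, which we solve by a convergent series.

The loss is controlled by the lowest eigenvalue $e(\vec x)$ of $M_3$. When all three atoms blockade each other, it equals

$$e_*=\tfrac12\big(5\Delta-\sqrt{\Delta^2+24}\big)\simeq\tfrac{12}5(\Delta-1).$$

Near this configuration, and for $\Delta\simeq1$,

$$e(\vec x)\simeq e_*-\tfrac25Q,\qquad Q=r_1^6+r_2^6+r_3^6 .$$

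These states form a band whose density of states diverges at the upper edge with exponent $-2/3$. The band contributes $\alpha\lambda^2z^{-2/3}$ to $\Sigma$, where $z=\frac52(\omega-e_*)$, $0\le\arg z\le\pi$, and

$$\alpha=96\pi^2\,(16/15)^{1/3}\;{}_2F_1\!\left(\tfrac16,\tfrac23;1;\tfrac1{100}\right)\approx969 . \tag{6}$$

Our first result concerns the complex energy studied in Ref. [9].

**Result 1.** *Let $\delta=1$. There is a constant $K$ such that, for $K\lambda\le\gamma\le1/K$, the three-polariton eigenvalue of $H_3$ is*

$$E_3=3E_2+\alpha\lambda^2(6i\gamma)^{-2/3}\left[1+O\!\left(\lambda/\gamma+\gamma^{1/2}\right)\right]. \tag{7}$$

The error term includes all higher orders in $\lambda$. With $\Gamma_3=-\mathrm{Im}(E_3-3E_2)$ and units restored,

$$\frac{\Gamma_3}{3\Gamma_2}\simeq2.27\,\frac{r_b}{L}\left(\frac\Omega\gamma\right)^{5/3}. \tag{8}$$

Three-body loss thus dominates for $r_b/L\ll\gamma/\Omega\ll(r_b/L)^{3/5}$.

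Equation (7) also revises the picture of the resonance. Reference [9] suggested that the ratio of imaginary to real parts of the second-order coefficient grows as $\Omega/\gamma$. For the van der Waals potential, we find that both parts grow as $(\Omega/\gamma)^{2/3}$ and that their ratio tends to $-\sqrt3$.

The enhancement was attributed there to free spin waves with $2\epsilon_-+\epsilon_+=0$. In fact, all configurations that are not deeply blockaded together contribute only $O(\lambda^2\gamma^{-1/6})$ to the three-body term. The two mechanisms share a resonance condition by coincidence. A blockaded $n$-atom state has zero energy at $\delta=\Omega/\sqrt{n-1}$, whereas $(n-1)\epsilon_-+\epsilon_+$ vanishes at $\delta=(n-2)\Omega/\sqrt{n-1}$. These agree only for $n=3$.

We now remove the lower bound on $\gamma$. At $\gamma=0$ there are no complex eigenvalues, so we study the dynamics. Define a three-body shift $\Sigma_3$ in two cases.

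(a) *Window.* For fixed $1<\delta<\sqrt2$, set $\Sigma_3=\lambda^2(\beta'-i\beta)$. Here $\beta'(\delta)$ is real, and

$$\beta(\delta)=\pi\oint_{e=0}\frac{v^2}{|\nabla e|}\,dl>0 . \tag{9}$$

The integral is taken at $\gamma=0$ in the plane of $r=x_1-x_2$ and $y=x_3-(x_1+x_2)/2$. The coupling $v$ and the shift $\beta'$ are specified in Sec. III D.

(b) *Edge.* If $z_0=\frac52(3\,\mathrm{Re}\,E_2-e_*)$ satisfies $\lambda^{6/5}\ll|z_0|\ll1$, set

$$\Sigma_3=\alpha\lambda^2z_0^{-2/3}. \tag{10}$$

**Result 2.** *Take any sequence of parameters of type (a) or (b) with $\lambda,\gamma\to0$ and $\Gamma_2=O(|\Sigma_3|)$. The value $\gamma=0$ is allowed. For every fixed $T$,*

$$\sup_{0\le t\le T/|\Sigma_3|}\left|A_3(t)-e^{-i(3E_2+\Sigma_3)t}\right|\longrightarrow0 . \tag{11}$$

Since the sequence is arbitrary, the convergence is uniform in $\gamma$. At any sufficiently small fixed $r_b/L$, the decay law holds to a prescribed accuracy all the way to $\gamma=0$. Three polaritons then convert into atomic excitations with rate $\Gamma_3=-\mathrm{Im}\,\Sigma_3$, while two polaritons have no such channel.

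The rate grows as the edge is approached. Our last result identifies the scale at which the growth stops.

**Result 3.** *(i) There is a constant $C$ such that, for $1\le\delta\le\delta_1$, small $\lambda$ and $\gamma$, and $t\ge1/\lambda$,*

$$\max_{0\le t'\le t}\,[1-P_3(t')]\le C\left(\lambda\gamma t+\lambda^2t^{5/3}\right). \tag{12}$$

*(ii) For every $\varepsilon>0$ there are $K,T,\lambda_0>0$ with the following property. If $\lambda<\lambda_0$, $0\le\gamma\le\lambda^{6/5}$, and*

$$\delta=1+\tfrac{10\pi}{3}\lambda+K\lambda^{6/5},$$

*then $P_3<\varepsilon$ and $P_2>1-\varepsilon$ at time $t=T\lambda^{-6/5}$.*

The first term in Eq. (12) is ordinary two-body loss. The second shows that three-body loss needs a time of at least order $\lambda^{-6/5}$, and part (ii) attains this scale. The optimal rate, of order $\Omega(r_b/L)^{6/5}$, exceeds the generic three-body scale $\Omega(r_b/L)^2$ by a factor $(L/r_b)^{4/5}$.

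*Experimental probing.*—The probability $P_N(t)$ can be measured by loading $N$ polaritons, holding them with the control field on, and retrieving them through the cavity. A Rydberg half-width $\gamma_s\le\gamma$ is included exactly by replacing $\gamma$ with $\gamma-\gamma_s$ and multiplying $P_N$ by $e^{-2N\gamma_st}$. Under the conditions of Result 2, one- and two-body losses cancel in the combination

$$P_3P_1^3/P_2^3\simeq e^{-2\Gamma_3t}.$$

Near the edge, Eq. (10) gives the line shape, with $z_0\simeq20\pi\lambda-6(\delta-1)+6i\gamma$. The line is displaced from $\delta=1$ by $10\pi\lambda/3$. As $\gamma\to0$, its leading term becomes one-sided, with a tail of exponent $-2/3$ toward larger detunings.

*Outlook.*—We have shown that cavity Rydberg polaritons can lose triples almost completely while retaining pairs, and we have found the optimal scaling of the rate. The results apply to a uniform one-dimensional medium at infinite collective coupling. We have not evaluated the constants in the error bounds, so they do not certify a particular set of experimental parameters. The dispersive two-body shift also remains, although it does not affect number filtering. Open problems include the crossover function at $|z_0|\sim\lambda^{6/5}$, higher dimensions, and the $n$-body edges at $\delta=\Omega/\sqrt{n-1}$.

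---

# Supplemental Material

We derive the exact equations in Sec. I and treat two polaritons in Sec. II. Section III solves the three-body equations with a remainder bound, and Sec. IV proves Results 1–3.

Throughout, $\lambda$ and $\gamma$ are small. The positive constants $C$ and $c$ depend only on $\delta_1$ and may change from line to line. The notation $X\asymp Y$ means $cY\le X\le CY$. Single bars denote vector or matrix norms at fixed positions.

## I. Cavity Hamiltonian and exact equations

At infinite collective coupling, the uniform $|p\rangle$ mode belongs to the bright polaritons and drops out. The uniform $|s\rangle$ mode has zero energy, and all other modes evolve with $h$ [9]. The one-particle Hamiltonian is therefore $(1-\mathcal P)h$, which gives Eq. (1). The physical space is the range of

$$\Pi=\prod_k\big(1-\mathcal P_k|p\rangle\langle p|_k\big).$$

The operator $\mathcal P_k|p\rangle\langle p|_k$ annihilates, from either side, both $(1-\mathcal P_k)h_k$ and every interaction involving particle $k$. It commutes with the remaining terms. Hence $[\Pi,H_N]=0$.

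Since $H_N$ is a self-adjoint operator plus a bounded dissipative one,

$$\|e^{-iH_Nt}\|\le1\quad(t\ge0),\qquad\|(H_N-\omega)^{-1}\|\le1/\mathrm{Im}\,\omega\quad(\mathrm{Im}\,\omega>0). \tag{S1}$$

The projector $\Pi$ annihilates any function that has particle $k$ in $|p\rangle$ and is independent of $x_k$. For translation-invariant $\phi$, this gives

$$\Pi H_3D_3=\Pi\sum_kV_kD_3,$$

$$\Pi H_3f_k|s\rangle_k=\Pi(M_2+W_k)f_k|s\rangle_k-\Omega\langle f_{k,ps}+f_{k,sp}\rangle D_3,$$

$$\Pi H_3\phi=\Pi\Big[M_3\phi-\Omega\sum_k|s\rangle_k\mathcal P_k\langle p|_k\phi\Big].$$

Adding these pointwise identities and using Eq. (3), we obtain

$$(H_3-\omega)\Pi\Psi=(\Sigma-\omega)D_3+\rho,\qquad\rho=\Pi\Big[(M_3-\omega)\phi+\sum_kW_kf_k|s\rangle_k\Big]. \tag{S2}$$

Equation (4) sets $\rho=0$, and Eq. (5) then makes $\Pi\Psi$ an eigenvector. For the solutions constructed below, $\Psi$ and $M_3\Psi$ are bounded, so $\Pi\Psi$ is in the domain of $H_3$.

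## II. Two-body problem

At $\gamma=0$, the eigenvalues of $M_2$ are nondecreasing in $V$. The lowest is at most its blockaded value $(3\delta-\sqrt{\delta^2+16})/2<0$. The others are at least $\epsilon_-+\epsilon_+=\delta$. Thus $R_2=(M_2-\omega)^{-1}$ is bounded uniformly in $r$, also after small complex changes of $\Delta$ and $\omega$. Define

$$f^0=-R_2V|ss\rangle=-|ss\rangle+R_2(h_1+h_2-\omega)|ss\rangle,\qquad u(\omega)=-\Omega\langle f^0_{ps}+f^0_{sp}\rangle .$$

The two expressions for $f^0$ show that $|f^0|\le C\min(1,V)$. Hence $u$ is analytic and $O(\lambda)$.

We will also need the bounded vector

$$\psi=\Omega R_2(|ps\rangle+|sp\rangle)=|ss\rangle+f^0+\omega R_2|ss\rangle .$$

At $\omega=0$, direct substitution gives

$$\psi=\frac U{2\Delta}|pp\rangle-\frac U{2\Omega}(|ps\rangle+|sp\rangle)+\frac UV|ss\rangle . \tag{S3}$$

Therefore $u(0)=\langle U\rangle=\frac{8\pi}3\lambda(2/\Delta-\Delta)^{-5/6}+O(\lambda^6)$.

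The calculation of Sec. I, applied to two particles, gives

$$(H_2-\omega)\Pi(D_2+f^0)=[u(\omega)-\omega]D_2 .$$

By Rouché's theorem, $\omega=u(\omega)$ has one small solution, $E_2=u(0)+O(\lambda^2)$. It is analytic in $\Delta$ and real for real $\Delta$. This proves Eq. (2), and differentiation in $\Delta$ gives the stated $\Gamma_2$. The eigenvector differs from $D_2$ by $O(\lambda^{1/2})$ in norm, so Eq. (S1) gives $A_2(t)=e^{-iE_2t}+O(\lambda^{1/2})$.

From now on $|\omega|\le K_0\lambda$, where $K_0\ge2$ is fixed so that $|3u|\le K_0\lambda/2$.

## III. Three-body problem

### A. Three atoms at fixed positions

Write a three-atom vector as $\varphi=(a,b_k,w_k,\tau)$. The components refer, in order, to $|ppp\rangle$, the state with only atom $k$ in $|s\rangle$, the state with only atom $k$ in $|p\rangle$, and $|sss\rangle$. Put $b=\sum b_k$, $w=\sum w_k$, and $V_{\rm tot}=\sum V_k$. The components of $F=M_3\varphi$ are

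$$\begin{aligned}F_a&=3\Delta a+\Omega b,&F_{b_k}&=2\Delta b_k+\Omega(a+w-w_k),\\F_{w_k}&=(\Delta+V_k)w_k+\Omega(b-b_k+\tau),\quad&F_\tau&=V_{\rm tot}\tau+\Omega w.\end{aligned} \tag{S4}$$

Let $e^0(\vec x)$ be the lowest eigenvalue at $\gamma=0$, and let $e_*^0$ be $e_*$ at $\gamma=0$. By monotonicity in the $V_k$, we have $e^0\le e_*^0$, and all other eigenvalues are at least $2\epsilon_-+\epsilon_+\ge\delta-1$.

After the sign change $|p\rangle\to-|p\rangle$, the matrix $M_3$ is irreducible with nonpositive off-diagonal entries. By the Perron–Frobenius theorem, $e^0$ is simple and its eigenvector is positive in that basis. This remains true, on the surviving states, when some $V_k$ are infinite.

The resolvent of $M_3$ is analytic in $q=\mathrm{diag}(1/V_1,1/V_2,1/V_3,1/V_{\rm tot})$, including where entries of $q$ vanish. Indeed, the $(w_k,\tau)$ block has the form $q^{-1}+X$ with $X$ bounded, and its inverse is $(1+qX)^{-1}q$. The entries of $q$ are homogeneous of degree six in $(r,y)$ and smooth away from the origin. Hence $e^0$ is twice continuously differentiable. It is also even in $y$.

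We call the region $Q\le Q_0$ the *core* and distinguish two regimes.

*Edge regime:* $\delta\le1+c_1$. We choose $Q_0$ small and then $c_1$ much smaller. At $\Delta=1$ and $Q=0$, the finite eigenvalues of $M_3$ are $0,2,2,5$. The zero mode is

$$B_*=(a,b_1,b_2,b_3)=(-\sqrt2,1,1,1)/\sqrt5 .$$

Its squared coupling to each $w_k$ is $8/5$, and it does not couple to $\tau$. In the core, therefore,

$$e=e_*-\tfrac25\,[1+O(\Delta-1)]\,Q+O(Q^2). \tag{S5}$$

The last term has second derivatives $O(Q^{5/3})$. Outside the core, some $V_k\le12/Q_0$. A trial state that adds a small $w_k$ component to $B_*$ then shows that $e^0\le-c$.

*Window regime:* $\delta\ge1+c_1$. We choose $Q_0$ large. Outside the core, one atom is far from both others. The product of its lower spin-wave state with the lowest blockaded pair state again shows that $e^0\le-c$.

Set $\epsilon=e_*^0-\mathrm{Re}\,\omega$. For $\epsilon>0$, define the *shell* by $|e^0-\mathrm{Re}\,\omega|<c_0\epsilon$, with $c_0$ small. It lies inside the core.

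**Lemma 1.** *In the shell, $Q\asymp\epsilon$ and*

$$-\partial_ye^0\ge c\,\epsilon^{2/3}y\quad(y\ge0),\qquad-(r\partial_r+y\partial_y)e^0\ge c\,\epsilon .$$

*Moreover, $|\partial_y^2e^0|\le C\epsilon^{2/3}$ wherever $Q\le C\epsilon$.*

*Proof.* In the edge regime, this follows from Eq. (S5), because $Q\asymp(r^2+y^2)^3$ and $\partial_y^2Q\asymp(r^2+y^2)^2$.

In the window regime, $\epsilon\asymp1$. The function $\partial_ye^0/y$ is continuous, so by compactness it suffices to prove the two inequalities on the curve $e^0=0$. This curve is bounded and avoids the origin.

Put $\xi=\delta-1/\delta$, so that $\xi^2\le1/2$ and $\xi/\delta\le1/2$. Setting $F=0$ in Eq. (S4) gives

$$b=-\Omega w/\xi,\qquad b_k-\frac b3=\frac\Omega{2\delta}\Big(w_k-\frac w3\Big),\qquad\tau=-\Omega w/V_{\rm tot},$$

$$(V_k+\xi)w_k=2w\left[\frac2{3\xi}-\frac1{6\delta}+\frac1{V_{\rm tot}}\right].$$

We may normalize so that $w_k=\mathsf w(r_k)$, where $\mathsf w(r)=1/[V(r)+\xi]$. The square bracket is at least $7/(12\xi)$. Thus $w\le6\xi/7$, and

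$$\xi w\le3/7,\qquad2w^2\le36/49 . \tag{S6}$$

By the Hellmann–Feynman theorem, any spatial derivative obeys

$$-|\varphi|^2\,\partial e^0=\sum_k\partial\,\mathsf w(r_k)+2w^2\,\partial(1/V_{\rm tot}). \tag{S7}$$

Both terms are nonnegative under a dilation, and the first is strictly positive. This proves the radial inequality. The same argument applies to $\partial_y$ when particle 3 is outside the pair $(1,2)$.

It remains to treat particle 3 between the other two, at distances $r_\pm=|r|/2\pm y$. Since $r_3\ge r_+$, Eq. (S6) gives $\xi\mathsf w(r_+)\le3/14$. For $x\le r_+$, the quantity $t=\xi x^6/4$ is then at most $3/11$, so

$$\mathsf w''(x)=\tfrac{15}2x^4\,\frac{1-7t/5}{(1+t)^3}\ge0.29\cdot\tfrac{15}2x^4 .$$

The first term in Eq. (S7) is therefore at least $0.29\cdot\frac32(r_+^5-r_-^5)$. For the second term,

$$|\partial_y(1/V_{\rm tot})|\le\frac32\,\frac{r_-^5r_+^5(r_+^7-r_-^7)}{(r_-^6+r_+^6)^2}\le\frac75\cdot0.26\cdot\frac32(r_+^5-r_-^5).$$

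We used $r_+^7-r_-^7\le\frac75r_+^2(r_+^5-r_-^5)$ and $x^5/(1+x^6)^2<0.26$. Since $\frac{36}{49}\cdot\frac75\cdot0.26<0.27$, the right side of Eq. (S7) is at least $0.03(r_+^5-r_-^5)\ge cy$. ∎

### B. Bounds on the kernel

We need two choices of spectral parameter:

- **(A)** $\mathrm{Im}\,\omega>0$.
- **(B)** $\delta=1$ and $\gamma\ge K\lambda$ with $K$ large, for any $|\omega|\le K_0\lambda$.

Let $R_3=(M_3-\omega-i\nu)^{-1}$. We take $\nu=\lambda$ outside the core in the edge regime of case (A), and $\nu=0$ otherwise. This auxiliary damping controls the free spin-wave resonance. It enters only the trial function, and we will bound the residual $\rho$ that it produces in Eq. (S2).

Define

$$\eta=\gamma+\mathrm{Im}\,\omega,\qquad Z=|\epsilon|+\eta,\qquad\ell=\log(2+Z/\eta),\qquad\sigma=\lambda+|\Delta-1|,$$

$$m(\vec x)=\frac1{|e^0-\mathrm{Re}\,\omega|+\eta},\qquad\mathcal V(r)=\min[1,V(r)/\sigma].$$

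Then $\eta\le Z\le C\sigma$ and $\int\mathcal V\,dr\le C\sigma^{-1/6}$. In the edge regime $Z\asymp|z|$. In the window regime $Z\asymp\sigma\asymp1$.

**Lemma 2.** *In the core, $|R_3W_k|\le Cm$. Outside it, $|R_3W_k|\le C[\mathcal V(r_i)+\mathcal V(r_j)]$.*

*Proof.* Let $V_{\rm int}$ be the interaction part of $M_3$. Both $W_k$ and $V_{\rm int}$ are diagonal, with $0\le W_k\le V_{\rm int}$, and $R_3$ is a symmetric matrix. Hence

$$|R_3W_k|\le|V_{\rm int}R_3|\le1+C|R_3|. \tag{S8}$$

In the core, the seven upper eigenvalues stay away from zero. Thus

$$R_3=\frac{BB^T}{e-\omega}+O(1), \tag{S9}$$

where $B$ is the eigenvector for $e$, normalized by $B^TB=1$. We have $e=e^0-i\gamma N_p+O(\gamma^2)$, where $N_p\ge c$ is the mean number of $|p\rangle$ atoms in the real eigenvector. Hence $|e-\omega|\ge c/m$, which proves the first claim.

Outside the core, it suffices to prove

$$|R_3|\le C/\sigma,\qquad|V_{\rm int}R_3|\le C. \tag{S10}$$

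In the window regime, these follow from the spectral gap and Eq. (S8).

In the edge regime, the first inequality follows in case (A) from three bounds:

1. Dissipativity gives $|R_3|\le1/\lambda$.
2. If $\delta-1\ge C(\lambda+\gamma)$, the spectral gap gives $|R_3|\le C/(\delta-1)$.
3. Let $\varphi=R_3F$, and let $\varphi'$ be $\varphi$ without its component $\tau$. The imaginary part of $\varphi^\dagger F$ gives $\gamma|\varphi'|^2\le|F||\varphi|$. Also $|\tau|\le C(|F|+|\varphi'|)$, by the $w_k$ row of Eq. (S4) if $V_{\rm tot}\le1$ and by the $\tau$ row otherwise. Together these give $|R_3|\le C/\gamma$.

In case (B), apply the third bound at $\omega=0$ and extend it to $|\omega|\ll\gamma$ by a Neumann series.

For the second inequality, consider Eq. (S4) at $\Delta=1$. It implies

$$\sum_kF_{b_k}-\sqrt2F_a=2\sqrt2\,w,\qquad F_{w_k}+F_{b_k}/\sqrt2=V_kw_k+Y,$$

where $Y=\sqrt2(b+\tau)+a+w$ is independent of $k$. The first identity bounds $w$, and hence $V_{\rm tot}\tau$, by $C|F|$. Dividing the second by $V_k$ and summing over $k$ gives $|Y|\le C(1+\min_kV_k)|F|$. Outside the core, $\min_kV_k\le12/Q_0$, so

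$$|V_{\rm int}\varphi|\le C\,\big|M_3|_{\Delta=1}\,\varphi\big| .$$

Finally, $M_3|_{\Delta=1}=R_3^{-1}+O(\sigma)$. The first inequality in Eq. (S10) now implies the second. ∎

**Lemma 3.** *The function $I(r)=\int_{\rm core}m\,dy$ satisfies*

$$\sup I\le CZ^{-1/3}\eta^{-1/2},\qquad\int I\,dr\le CZ^{-2/3}\ell,\qquad\int I^2dr\le CZ^{-3/2}\ell^3 . \tag{S11}$$

*Proof.* Outside the shell, and everywhere if $\epsilon\le\eta$, we have $m\le C/(Q+Z)$. This contributes at most $C(r^6+Z)^{-5/6}$ to $I$, which obeys all three bounds.

For the shell with $\epsilon>\eta$, rescale energies by $\epsilon$ and lengths by $\epsilon^{1/6}$. The bounds are covariant under this scaling, so we may take $\epsilon=1$.

Let $d_r=|e^0(r,0)-\mathrm{Re}\,\omega|$. By Lemma 1, for $t<c_0$ the set $\{y\ge0:|e^0-\mathrm{Re}\,\omega|\le t\}$ is empty or an interval $[y_1,y_2]$ with $y_2^2-y_1^2\le Ct$. If $d_r\ge2t$, the bound on $\partial_y^2e^0$ also gives $y_1^2\ge cd_r$. The length of the interval is therefore at most $Ct/\sqrt{t+d_r}$. Integrating over these level sets, the shell contributes at most

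$$C+C\int_0^1\frac{t\,dt}{(t+\eta)^2\sqrt{t+d_r}}\le C\min\big(\eta^{-1/2},\ \ell\,d_r^{-1/2}\big).$$

By the radial inequality, $d_r$ vanishes only at two points $\pm r_*$ and grows at least linearly near them. Integrating over the bounded range of $r$ proves Eq. (S11). ∎

By permutation symmetry, Lemma 3 holds with any of the three pair coordinates held fixed.

### C. Solution to all orders

For $f=(f_1,f_2,f_3)$, define

$$\phi[f]=-R_3\sum_kW_kf_k|s\rangle_k,\qquad(\mathcal Kf)_k=\Omega R_2\mathcal P_k\langle p|_k\phi[f].$$

Equation (3) becomes $f=f^0+\mathcal Kf$. We use the norm $\|f\|_*=\max_k(\sup|f_k|+\int|f_k|\,dr)$.

Lemma 2 gives the following bounds on the exterior of the core:

$$\int_{\rm out}|\phi[f]|\,dy\le C\sigma^{-1/6}\|f\|_*,\qquad\iint_{\rm out}|\phi[f]|\,dr\,dy\le C\sigma^{-1/6}\max_k\int|f_k|\,dr. \tag{S12}$$

Adding the core, we obtain

$$|(\mathcal Kf)_k(r)|\le C\lambda\,[I(r)+\sigma^{-1/6}]\,\|f\|_*,\qquad\int|(\mathcal Kf)_k|\,dr\le C\lambda Z^{-2/3}\ell\,\|f\|_* . \tag{S13}$$

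By Lemma 3, $\|\mathcal K\|\le C\kappa$, where

$$\kappa=\lambda Z^{-1/3}\eta^{-1/2}.$$

Whenever $\kappa$ is below a fixed small constant, the series $f=\sum_{n\ge0}\mathcal K^nf^0$ converges and $\|f\|_*\le C$. The solution is unique, so it has bosonic symmetry. We assume this condition on $\kappa$ for the rest of the section.

Introduce the bounded vector $J=\Omega\sum_k\psi(r_k)|p\rangle_k$. Since $R_2$ is symmetric, Eqs. (3) and (5) give

$$\Sigma=3u-\langle J^T\phi[f]\rangle,\qquad|\Sigma-3u|\le C\lambda^2Z^{-2/3}\ell . \tag{S14}$$

The exterior contributes $O(\lambda^2\sigma^{-1/6})$ to the second term of $\Sigma$.

Let $\Sigma^{(2)}=-\langle J^T\phi[f^0]\rangle$. The remainder is $-\langle J^T\phi[\mathcal Kf]\rangle$. By Eqs. (S12) and (S13), its magnitude is at most

$$C\lambda^3\int I\,(I+\sigma^{-1/6})\,dr+C\lambda^3\sigma^{-1/6}Z^{-2/3}\ell .$$

Lemma 3 now bounds the sum of all higher orders:

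$$\big|\Sigma-3u-\Sigma^{(2)}\big|\le C\lambda^3Z^{-3/2}\ell^3 . \tag{S15}$$

The same estimates give $\langle D_3|\Psi\rangle=1+O(\lambda)$.

The residual in Eq. (S2) is $\rho=i\Pi\nu\phi$. Outside the core, $\phi$ is bounded, so Eq. (S12) gives $\|\rho\|\le C\lambda^2\sigma^{-1/12}$. In the window regime and in case (B), $\rho=0$.

In case (A), let $G(\omega)=\langle D_3|(H_3-\omega)^{-1}|D_3\rangle$. Equations (S1) and (S2) yield

$$(\Sigma-\omega)\,G(\omega)=1+O\big(\lambda+\|\rho\|/\mathrm{Im}\,\omega\big). \tag{S16}$$

### D. The leading three-body term

Let $\Psi_0=D_3+\sum_kf^0_k|s\rangle_k$. The equation for $f^0$ implies

$$\phi[f^0]=-\Psi_0+R_3\Big[\Omega\sum_k(|ss\rangle+f_k^0)|p\rangle_k-\omega D_3\Big].$$

The square bracket is $J+O(\omega)$. By Eq. (S9), in the core,

$$-J^T\phi[f^0]=\frac{v^2+O(\omega)}{\omega-e}+O(1),\qquad v=B^TJ. \tag{S17}$$

*Edge regime.* At $\Delta=1$, $\omega=0$, and $Q=0$, Eq. (S3) gives $\psi=2|pp\rangle-\sqrt2(|ps\rangle+|sp\rangle)$. Hence $v=-24/\sqrt5$. Using Eq. (S5), the integrand in Eq. (S17) becomes

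$$\frac{288+O(\sigma+|Q|)}{Q+z+O\big(|Q|(\sigma+|Q|)\big)}+O(1). \tag{S18}$$

Use $Q$ and an angle as coordinates. The radial measure is $Q^{-2/3}dQ$, and the total angular weight is $\mathcal A/3$, where $\mathcal A$ is the area of $\{Q\le1\}$.

At fixed angle, $q$ is proportional to $Q$, so the integrand is meromorphic for $|Q|\le Q_0$. It has no pole in the first quadrant. There $\mathrm{Im}\,V_k\le0$, and the eigenvector is close to $B_*$, which has $N_p=12/5$. Consequently $\mathrm{Im}\,e\le-\gamma$ and $\mathrm{Im}(\omega-e)\ge\eta>0$.

We may thus deform $[0,Q_0]$ into the segment $[0,iQ_0]$ followed by a circular arc. The arc contributes $O(1)$. On the segment, $|Q+z|\ge\max(|Q|,|z|)$ because $\mathrm{Im}\,z>0$. Expression (S18) there equals

$$\frac{288}{Q+z}+O\!\left(\frac{\sigma+|Q|}{|z|+|Q|}\right).$$

The error integrates to $O(1+\sigma|z|^{-2/3})$. Extending the main term to infinity costs $O(1)$, and

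$$\int_0^{i\infty}\frac{Q^{-2/3}\,dQ}{Q+z}=\frac{2\pi}{\sqrt3}\,z^{-2/3}.$$

Including the exterior contribution and using $|z|\le C\sigma$, we find

$$\Sigma^{(2)}=\alpha\lambda^2z^{-2/3}\,[1+O(\sigma^{1/2})],\qquad\alpha=64\sqrt3\,\pi\mathcal A. \tag{S19}$$

To evaluate $\mathcal A$, write the three signed separations as $R\cos(\vartheta+2\pi k/3)$. Then $Q=\frac{15}{16}R^6(1+\frac1{10}\cos6\vartheta)$, and the area element is $\frac{\sqrt3}2R\,dR\,d\vartheta$. Thus

$$\mathcal A=\frac{\sqrt3}4\Big(\frac{16}{15}\Big)^{1/3}\int_0^{2\pi}\Big(1+\frac{\cos6\vartheta}{10}\Big)^{-1/3}d\vartheta,$$

which gives Eq. (6).

*Window regime.* Fix $\delta$ and let $\lambda,\gamma,\omega\to0$. Away from the curve $e^0=0$, the integrand converges to a real function. Lemma 2 and $|f^0|\le C\min(1,V)$ provide an integrable majorant.

Near the curve, $\omega-e$ has positive imaginary part and converges to $-e^0$ together with two derivatives. The numerator in Eq. (S17) converges likewise. The radial derivative of $e^0$ is nonzero by Lemma 1. A radial integration by parts replaces the pole with an integrable logarithm, so the Sokhotski–Plemelj formula applies:

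$$\lambda^{-2}\Sigma^{(2)}\longrightarrow\beta''-i\beta. \tag{S20}$$

Here $\beta''$ is the real principal-value integral. The coefficient $\beta$ is given by Eq. (9), with $v$ evaluated at $\gamma=\omega=0$. We define the real shift $\beta'=\beta''+\lim6\lambda^{-2}u'(0)u(0)$.

The curve is nonempty, since $e^0$ is positive at the origin and negative outside the core. After $|p\rangle\to-|p\rangle$, the vector $B$ is positive. Because $U>0$, Eq. (S3) shows that all entries of $J$ then have one sign, and its $|ppp\rangle$ entry is nonzero. Hence $v\ne0$ on the curve, and $\beta>0$.

## IV. Decay calculations

*Proof of Result 1.* Use case (B). Then $\eta\asymp Z\asymp\sigma\asymp\gamma$ and $\ell\le C$, so $\kappa\asymp\lambda\gamma^{-5/6}$ is small. The function $\Sigma$ is analytic for $|\omega|\le K_0\lambda$. By Eq. (S14), $|\Sigma|<K_0\lambda$ there. Rouché's theorem gives a unique solution of $E_3=\Sigma(E_3)$ in this disk.

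Since $\rho=0$, the vector $\Pi\Psi$ is an exact eigenvector. It is the three-polariton state, because $\|\Pi\Psi-D_3\|^2\le C(\lambda+\lambda^2\gamma^{-5/3})\ll1$.

At this solution, $u(E_3)=E_2+O(\lambda^2)$ and $z=6i\gamma[1+O(\lambda/\gamma+\gamma)]$. Equations (S15) and (S19) give Eq. (7). ∎

For the dynamical results, note that $G$ is analytic in the upper half-plane, has positive imaginary part there, and satisfies $-iyG(iy)\to1$ as $y\to\infty$. By the Herglotz representation theorem and uniqueness of the Laplace transform, there is a probability measure $\mu$ with

$$G(\omega)=\int\frac{d\mu(E)}{E-\omega},\qquad A_3(t)=\int e^{-iEt}\,d\mu(E)\quad(t\ge0).$$

Below, $E_0=3\,\mathrm{Re}\,E_2$.

*Proof of Result 2.* Put $\Lambda=|\Sigma_3|$ and $\omega=E_0+\Lambda\zeta$, with $\zeta$ in the disk $|\zeta-2iM|<M$. In both cases $\Lambda\asymp\lambda^2Z^{-2/3}\ll\lambda$ and $\eta\ge M\Lambda$. Hence $\kappa\le CM^{-1/2}$, and Sec. III C applies for a fixed large $M$.

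In case (a), the remainder in Eq. (S15) is $O(\lambda^3|\log\lambda|^3)$, and $\rho=0$. Also, $3u(\omega)=3E_2+6u'(0)u(0)+o(\lambda^2)$.

In case (b), let $\theta=\lambda|z_0|^{-5/6}$, which tends to zero. Then $z=z_0[1+O(M\theta^2)]$ and $\ell\le C|\log\theta|$. The three remaining errors, relative to $\Lambda$, all vanish:

- The remainder in Eq. (S15) contributes $O(\theta|\log\theta|^3)$.
- The difference $3u(\omega)-3E_2=O(\lambda^2)$ contributes $O(|z_0|^{2/3})$.
- The residual satisfies $\|\rho\|/\Lambda\le C\sigma^{-1/12}Z^{2/3}\le C\sigma^{7/12}$.

Using Eq. (S20) or Eq. (S19), we conclude in both cases that $\Sigma(\omega)=3E_2+\Sigma_3+o(\Lambda)$.

The numbers $(3E_2+\Sigma_3-E_0)/\Lambda$ are bounded. Pass to a subsequence on which they converge to some $\zeta_0$, necessarily with $\mathrm{Im}\,\zeta_0\le0$. Equation (S16) gives

$$\Lambda\,G(E_0+\Lambda\zeta)\longrightarrow\frac1{\zeta_0-\zeta}$$

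on the disk. The left side is bounded by $1/\mathrm{Im}\,\zeta$, so Vitali's theorem extends the convergence to the upper half-plane.

The limit is the Stieltjes transform of a Cauchy distribution, or of a point mass if $\zeta_0$ is real. Convergence of Stieltjes transforms implies weak convergence of the rescaled measures. Their characteristic functions therefore converge uniformly on bounded intervals. Every subsequence has a further subsequence of this kind, which proves Eq. (11). ∎

*Proof of Result 3.* (i) Let $X=\lambda\gamma t+\lambda^2t^{5/3}$. We may assume that $X$ is small, since otherwise Eq. (12) is trivial.

Take $\omega=E_0+i/t$. Then $Z\ge\eta\ge1/t$, so $\kappa\le\lambda t^{5/6}\le X^{1/2}$. Since $Z^{-2/3}\ell\le C\eta^{-2/3}$, Eq. (S14) gives $t|\Sigma-E_0|\le CX$. For $t\ge1/\lambda$, we also have $\lambda+t\|\rho\|\le C(\lambda+\lambda^{23/12}t)\le CX$.

Equation (S16) now gives $G=it[1+O(X)]$. Taking the imaginary part,

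$$\int\frac{(E-E_0)^2t^2}{1+(E-E_0)^2t^2}\,d\mu(E)\le CX .$$

For $t'\le t$, the function $1-\cos[(E-E_0)t']$ is at most $5/2$ times this integrand. Hence $1-|A_3(t')|\le CX$, which proves Eq. (12).

(ii) Consider any sequence with $K\to\infty$, $\lambda<K^{-5}$, $0\le\gamma\le\lambda^{6/5}$, and $\delta$ as stated. Equation (2) gives

$$z_0=-6K\lambda^{6/5}+6i\gamma+O(\lambda^2).$$

Result 2(b) applies, with $\arg z_0\to\pi$. At $t=T_0K^{2/3}\lambda^{-6/5}$, it yields

$$P_3\longrightarrow\exp\!\big(-\sqrt3\,\alpha\,6^{-2/3}T_0\big).$$

Meanwhile $\Gamma_2t\le CT_0\lambda K^{2/3}\to0$, so $P_2\to1$.

Choose $T_0$ so that the limit of $P_3$ is below $\varepsilon$. If the claim failed for arbitrarily large $K$, with $T=T_0K^{2/3}$ and $\lambda_0=K^{-5}$, the failures would form a sequence that contradicts these limits. The claim therefore holds for every sufficiently large $K$. ∎
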